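\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\E{\mathbf{E}}
\def\Pb{\mathbf{P}}
\def\Qb{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\1{\mathbf{1}}
\def\CC{\mathcal{C}}
\def\DC{\mathcal{D}}
\def\EC{\mathcal{E}}
\def\WC{\mathcal{W}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\pa{\partial}
\def\ep{\epsilon}
\def\de{\delta}
\def\om{\omega}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\De{\Delta}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Chronological Feynman-Kac formulae for generalized fractional evolutions: the exact regularity of the generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
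We consider the problem $D^{(\nu)}_{a+*}f(x)=A(x)f(x)+g(x)$, where $D^{(\nu)}_{a+*}$ is the Caputo-type derivative with a L\'evy measure $\nu$ and the operators $A(x)$ generate semigroups in a Banach space. For differentiable families satisfying an additional stability assumption, Kolokoltsov expressed the solution through the chronological exponential of $A$ along a subordinator. We prove this formula under an integral condition linking $\nu$ with the modulus of continuity of $A$. For quasi-contraction generators with a common domain the condition is necessary and sufficient, for every $\nu$ and every modulus: when it fails, the exponential diverges almost surely even for some self-adjoint Hamiltonians. For the Caputo derivative of order $\be$ the admissible H\"older exponents are exactly $\al\ge\be$. If the exponential is understood as a weak limit, the formula extends to all norm continuous families with a common domain in a separable Hilbert space precisely when the symbol of $\nu$ satisfies a sector condition.
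\end{abstract}

\section{Introduction}

Let $A(x)$, $x\in\R$, generate strongly continuous semigroups in a complex Banach space $B$. By a {\it step path} on $[s,t]$ we mean a real function $z$ taking constant values $x_j$ on the intervals $(t_{j-1},t_j)$ of a partition $s=t_0<\dots<t_n=t$. It determines the ordered product
\begin{equation}\label{product}
U^{s,t}[z]=e^{(t_1-t_0)A(x_1)}\cdots e^{(t_n-t_{n-1})A(x_n)}.
\end{equation}
The backward chronological exponential $T\exp\{\int_s^tA(Z(\tau))\,d\tau\}$ along a more general path $Z$ is the strong limit of these products as $z$ approaches $Z$. For unbounded non-commuting generators the limit need not exist.

Such exponentials enter the solution of the fractional problem
\begin{equation}\label{problem}
D^{(\nu)}_{a+*}f(x)=A(x)f(x)+g(x),\quad f(a)=Y,\quad a\le x\le b.
\end{equation}
Here $\nu\ne0$ is a measure on $(0,\infty)$ with $\int\min(1,y)\,\nu(dy)<\infty$. Following \cite{Ko15}, one extends $f$ by the constant $f(a)$ to the left of $a$ and sets
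\[
D^{(\nu)}_{a+*}f=-Lf,\qquad Lf(x)=\int_0^\infty(f(x-y)-f(x))\,\nu(dy).
\]
The Caputo derivative of order $\be\in(0,1)$ corresponds to $\nu(dy)=y^{-1-\be}dy/|\Gamma(-\be)|$. Let $Z_x(t)$ be the decreasing L\'evy process with generator $L$ started at $x$, and let $\si_a=\inf\{t:Z_x(t)\le a\}$. The main result of Kolokoltsov \cite[Section 8]{Ko17} is that \eqref{problem} is solved by
\begin{equation}\label{FK}
f(x)=Y+\E\int_0^{\si_a}T\exp\Big\{\int_0^tA(Z_x(\tau))\,d\tau\Big\}\big(A(Z_x(t))Y+g(Z_x(t))\big)\,dt.
\end{equation}
It is obtained there for three spaces $\tilde D\subset D\subset B$ and a family $A(x)$ with bounded derivative both in $\mathcal L(D,B)$ and in $\mathcal L(\tilde D,D)$. The semigroups are required to be contractions in $B$ and quasi-contractions in one fixed norm of $D$.

Our aim is to determine how much regularity \eqref{FK} really needs. To describe the answer, suppose that the $A(x)$ generate quasi-contraction semigroups, have a common domain $D$, and satisfy $\|A(x)-A(x')\|_{D\to B}\le K\rho(|x-x'|)$ with a bounded concave modulus $\rho$. Firstly, we prove that the exponential exists almost surely, and that \eqref{FK} is the unique solution, whenever
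\begin{equation}\label{introcond}
\int^\infty\frac{ds}{1+V(\rho^{-1}(e^{-s}))}=\infty,\qquad
V(r)=\int_0^\infty\min\Big(\rho(y),\frac{\rho(r)}r\,y\Big)\nu(dy).
\end{equation}
The theorem is proved in a wider setting, where $D$ is only a core. In particular it gives \eqref{FK} in the situation of \cite{Ko17} with norm continuity in place of differentiability and without the third space.

Secondly, we show that \eqref{introcond} is necessary. For every pair $(\nu,\rho)$ violating it, we construct self-adjoint operators $H(x)$ with a common domain and modulus $\rho$ such that, for $A=-iH$, the products \eqref{product} almost surely diverge on every time interval. For the Caputo derivative and $\rho(y)=y^\be(\log\log(1/y))^p$ near zero, the dividing line is $p=1$.

Thirdly, we ask what is left of \eqref{FK} beyond this threshold. In a separable Hilbert space it remains true for all norm continuous families, with the exponential defined as a weak limit, provided that
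\begin{equation}\label{sector}
\sup_{p\in\R}\frac{|\im\phi(ip)|}{1+\re\phi(ip)}<\infty,\qquad \phi(z)=\int_0^\infty(1-e^{-zy})\,\nu(dy).
\end{equation}
This condition is again exact: without it, \eqref{problem} may have no generalized solution at all. For the Caputo derivative we also obtain an averaged form of \eqref{FK} in any Banach space under Dini continuity.

Probabilistic representations for generalized fractional equations are surveyed in \cite{Ko19}; see also \cite{Chen,HKT,BBB}. We know of no later weakening of the hypotheses of \cite{Ko17} for \eqref{FK}. Analytic results for non-autonomous fractional equations of parabolic type can be found in \cite{Ach,TaoHe} and their references, and maximal regularity for autonomous fractional Schr\"odinger equations in \cite{CEMY}. Products \eqref{product} along a Markov chain are the random evolutions of \cite{GH}. The deterministic theory goes back to Kato \cite{Kato53,Kato70}, whose method of variable norms we use; see \cite{SG} for a short account and for counterexamples to classical well-posedness. Applied path by path, Kato's bounded variation argument gives the exponential when $\int\rho\,d\nu<\infty$, that is, when $V$ is bounded. To go further we let the accuracy of the approximation depend on the size of the solution, an idea familiar from hyperbolic equations with non-Lipschitz coefficients \cite{CDS,CL}. In the third part the solvability is obtained by standard parabolic devices, namely freezing of coefficients (as in \cite{PS}) and Levi's parametrix. The points of interest there are the representation and the necessity of \eqref{sector}. The weak exponential is similar in spirit to the statistical solutions of Le Jan and Raimond \cite{LJR}.

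Sections \ref{secsub} and \ref{secprod} collect the tools concerning subordinators and ordered products. Sufficiency and necessity of the integral condition are proved in Sections \ref{secsuff} and \ref{secnec}. Section \ref{secweak} treats the weak formula, and Section \ref{secex} contains examples.

\section{Preliminaries: subordinators and moduli of continuity}\label{secsub}

We write $Z_x(t)=x-S_t$, where $S$ is the subordinator without drift with L\'evy measure $\nu$, defined on a probability space $(\Omega,\Pb)$. Thus $S$ is the sum of its jumps $\De S_\tau$, these form a Poisson point process of intensity $d\tau\,\nu(dy)$, and $\E e^{-zS_t}=e^{-t\phi(z)}$; see \cite{Sato}. The operators $P_tu(x)=\E u(x-S_t)$ form the semigroup generated by $L$. Keeping only the jumps of size at least $\ep$ gives a step path $Z^\ep_x$ with bounded generator $L_\ep$, and $Z_x^\ep\to Z_x$ locally uniformly as $\ep\to0$. The function
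\[
\La(r)=\int\min(1,y/r)\,\nu(dy)
\]
is continuous, decreases to $0$ as $r\to\infty$, and satisfies $\La(r)/2\le\phi(1/r)\le\La(r)$.

A {\it modulus} is a bounded nondecreasing concave function $\om$ on $[0,\infty)$ with $\om(0)=0$. We allow it to vanish identically or to jump at zero. Every modulus is subadditive. Set $\bar\om=\sup\om$ and
\[
\om_r(y)=\min\Big(\om(y),\frac{\om(r)}r\,y\Big),\qquad V(r)=\int\om_r(y)\,\nu(dy).
\]
Then $\om_r$ is linear on $[0,r]$ and equals $\om$ on $[r,\infty)$. The function $V$ is nonincreasing, and
\begin{equation}\label{VLa}
\om(r)\La(r)\le V(r)\le\bar\om\La(r).
\end{equation}
For a step path as in \eqref{product} put $\var(z;s,t)=\sum_j\om(|x_{j+1}-x_j|)$. The next two propositions say that $V(r)$ is the rate at which this variation accumulates when $Z_x$ is observed with accuracy $r$. Write $[y]_r=r\lfloor y/r\rfloor$.

\begin{prop}\label{propround}
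For all $x$, $r>0$ and $s<t$,
\[
\var([Z_x]_r;s,t)\le\bar\om+3\sum_{s<\tau\le t}\om_r(\De S_\tau).
\]
\end{prop}

\begin{proof}
Let $S$ have $n$ jumps of size at least $r$ in $(s,t)$. At such a jump, of size $y$, the rounded path moves by at most $y+r\le2y$, which contributes at most $2\om(y)=2\om_r(y)$. On each of the $n+1$ remaining intervals the rounded path moves by steps of size $r$. Their number is at most $1+y'/r$, where $y'$ is the sum of the jumps of $S$ in that interval. Hence these intervals together contribute at most $(n+1)\om(r)$ plus the sum of $\om_r$ over the jumps smaller than $r$. Finally, $n\om(r)$ is at most the sum of $\om_r$ over the large jumps.
\end{proof}

\begin{prop}\label{proplower}
Let $0<\bar\om\le1$, $r>0$, $M\ge1$, and let $\De$ be a time interval of length $2^{11}M/V(r)$. With probability at least $1-1/M$ there are times $\tau_0<\dots<\tau_p$ such that

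(i) each interval $[\tau_i,\tau_i+1/(2\La(r))]$ lies in $\De$, and $S$ increases on it by less than $r$;

(ii) the increments $y_i=S_{\tau_i}-S_{\tau_{i-1}}$ satisfy $y_i\ge6r$ and $\sum_{i=1}^p\om(y_i)\ge M$.
\end{prop}

\begin{proof}
Write $\La=\La(r)$, $V=V(r)$. Since $V\le\La$, the interval $\De$ contains at least $64M\La/V$ consecutive blocks of length $16/\La$. In each block take three successive subintervals of lengths $1/(2\La)$, $14/\La$, $1/\La$, starting from its left end. Let $X_1,X_2,X_3$ be the increments of $S$ over them. Then
\[
\Pb(X_1\ge r)\le\E\min(1,X_1/r)\le\tfrac12,\qquad
\Pb(X_2<6r)\le e^{6-14\phi(1/r)/\La}\le e^{-1}.
\]
Call the block good if $X_1<r$ and $X_2\ge6r$. Put $\zeta=\om(X_2+X_3)$ for a good block and $\zeta=0$ otherwise. By considering the event that the third subinterval contains exactly one jump larger than $r$, we get
\[
\E\zeta\ge\tfrac14\E\,\om(r+X_3)\ge\tfrac14\max\Big(\om(r),\frac1{e\La}\int_{y>r}\om\,d\nu\Big)\ge\frac V{16\La},
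\]
because $V\le\om(r)\La+\int_{y>r}\om\,d\nu$. The variables $\zeta\in[0,1]$ of different blocks are independent. Their sum has mean $\mu\ge4M$ and variance at most $\mu$. By Chebyshev's inequality it is at least $2M$ with probability at least $1-1/M$. Let $\tau_i$ be the left ends of the good blocks. Then $\sum\om(y_i)\ge\sum\zeta-1\ge M$.
\end{proof}

\section{Preliminaries: ordered products and generalized solutions}\label{secprod}

Let $D$ be a Banach space, densely and continuously embedded in $B$. We use two moduli $\rho$ and $\om$, where $\rho$ is always continuous and not identically zero. The function $V$ is always built from $\om$. Our assumptions, with some constant $K\ge1$, are the following.

\medskip
\noindent{\bf (A)} Each $A(x)$ generates a strongly continuous semigroup in $B$ with $\|e^{tA(x)}\|\le e^{mt}$, where $0\le m<\nu((0,\infty))$. Its domain contains $D$, and
\[
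\|A(x)\|_{D\to B}\le K,\qquad\|A(x)-A(x')\|_{D\to B}\le K\rho(|x-x'|).
\]

\noindent{\bf (N)} These semigroups restrict to strongly continuous semigroups in $D$. There are norms $\|\cdot\|_x$ on $D$ with $K^{-1}\|v\|_D\le\|v\|_x\le K\|v\|_D$ and
\[
\|e^{tA(x)}v\|_x\le e^{Kt}\|v\|_x,\qquad\|v\|_x\le e^{K\om(|x-x'|)}\|v\|_{x'}.
\]

\noindent{\bf (D)} The domain of each $A(x)$ equals $D$, and $\|v\|_D\le K(\|v\|+\|A(x)v\|)$.
\medskip

For infinite $\nu$ the upper bound on $m$ is void. A family given on $[a,b]$ is extended to $\R$ by constants. The hypotheses of \cite{Ko17} imply (A) and (N) with $\rho(y)=\min(1,y)$ and $\om=0$. Assumptions (A) and (D) imply (N) with $\om=\rho$ and a larger $K$: for $\|v\|_x=\|(m+1-A(x))v\|$ one has $\|v\|_x\le(1+C\rho(|x-x'|))\|v\|_{x'}$.

Assume (A) and (N). Let $z,\hat z$ be step paths, $v\in D$ and $0\le s\le t\le T$. Clearly $\|U^{s,t}[z]\|\le e^{m(t-s)}$. Changing the norm at each jump of $z$, as in \cite{Kato70}, gives
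\begin{equation}\label{Dbound}
\|U^{s,t}[z]v\|_D\le C_T\,e^{K\var(z;s,t)}\|v\|_D.
\end{equation}
Differentiation in $\tau$ between the jumps gives
\begin{gather}
U^{s,t}[z]v-U^{s,t}[\hat z]v=\int_s^tU^{s,\tau}[z]\big(A(z(\tau))-A(\hat z(\tau))\big)U^{\tau,t}[\hat z]v\,d\tau,\label{duhamel}\\
U^{s,t}[z]v-v=\int_s^tU^{s,\tau}[z]A(z(\tau))v\,d\tau=\int_s^tA(z(\tau))U^{\tau,t}[z]v\,d\tau.\label{inteq}
\end{gather}
In particular $e^{tA(x)}$ is strongly continuous in $(t,x)$ as an operator in $B$.

Let $X=C_{kill(a)}([a,b],B)$ be the space of continuous functions $(-\infty,b]\to B$ vanishing on $(-\infty,a]$. Let $\CC$ be its dense subspace of functions that are continuously differentiable with values in $D$. We write $Au$ for the function $x\mapsto A(x)u(x)$. Elements of $L^p=L^p((a,b),B)$ are extended by zero to $(-\infty,a]$. Choose $\kappa>0$ with $\ga=\phi(\kappa)-m>0$. For $1\le p\le\infty$,
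\begin{equation}\label{decay}
\big\|\,e^{mt}\,\E\|h(\cdot-S_t)\|\,\big\|_{L^p(a,b)}\le e^{mt}\Pb(S_t\le b-a)\|h\|_{L^p}\le e^{\kappa(b-a)-\ga t}\|h\|_{L^p}.
\end{equation}

We use solutions by approximation, as in \cite{Ko17}, with convergence in $L^1$. For $Y\in D$ and $g\in L^1$, a function $f\in L^1$ is a {\it generalized solution} of \eqref{problem} if there are $f_n\in Y+\CC$ such that $f_n\to f$ and $D^{(\nu)}_{a+*}f_n-Af_n\to g$ in $L^1$.

\begin{prop}\label{propgen}
Suppose that $(L+A)\CC$ is dense in $L^1$, and that $R$ is a bounded operator in $L^1$ with $R(L+A)u=-u$ for all $u\in\CC$. Then $Y+R(AY+g)$ is the unique generalized solution of \eqref{problem}.
\end{prop}

\begin{proof}
For $f_n=Y+u_n$ the second convergence in the definition reads $-(L+A)u_n\to AY+g$. Such $u_n\in\CC$ exist by density, and every such sequence tends to $R(AY+g)$.
\end{proof}

\section{Pathwise formula: sufficiency of the integral condition}\label{secsuff}

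The inverse $\rho^{-1}$ is defined near zero. In the setting of two moduli our condition is
\begin{equation}\label{cond}
\int^\infty\frac{ds}{1+V(\rho^{-1}(e^{-s}))}=\infty.
\end{equation}
It holds for every $\rho$ if $\int\om\,d\nu<\infty$, and it becomes \eqref{introcond} if $\om=\rho$. Since the integrand is nonincreasing, it is equivalent to
\begin{equation}\label{condsum}
\sum_k\frac{2^k}{1+V(r_k)}=\infty,\qquad r_k=\rho^{-1}(e^{-2^k}),
\end{equation}
where $k$ runs over all sufficiently large integers.

\begin{theorem}\label{thsuff}
Assume (A), (N) and \eqref{cond}.

(i) Almost surely, for all $x$ and $0\le s\le t$, the products $U^{s,t}[z]$ converge strongly in $B$ as the step path $z$ tends to $Z_x$ in measure on $[s,t]$. The limits
\[
U_x^{s,t}=T\exp\Big\{\int_s^tA(Z_x(\tau))\,d\tau\Big\}
\]
satisfy $U_x^{s,\tau}U_x^{\tau,t}=U_x^{s,t}$ and $\|U^{s,t}_x\|\le e^{m(t-s)}$, and are strongly continuous in $(x,s,t)$.

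(ii) The operators $\Phi_tu(x)=\E[U_x^{0,t}u(Z_x(t))]$ form a strongly continuous semigroup in $X$. Its generator is the closure of $L+A$ defined on $\CC$.

(iii) For all $Y\in D$ and $g\in L^1$, formula \eqref{FK} gives the unique generalized solution of \eqref{problem}. If $AY+g\in X$, then $f-Y$ is the unique solution of $-(L+A)u=AY+g$ in the domain of the generator, and the approximation can be taken uniform. If $\nu$ is infinite and $g\in C([a,b],B)$, then $f$ is continuous on $[a,b]$ and $f(a)=Y$.
\end{theorem}

Statement (i) covers both the Riemann products over partitions with vanishing mesh and the compound Poisson approximations $Z_x^\ep$.

\begin{proof}
We first build comparison paths. A product \eqref{product} acts on a vector starting from the latest time. Accordingly, we round $Z_x$ coarsely near $t$, and more finely at earlier times, where the $D$-norm may already have grown.

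Put $C_1=3Ke^{3K\bar\om}$. The exponential formula for Poisson point processes gives
\begin{equation}\label{expmoment}
\E\exp\Big\{3K\sum_{s<\tau\le t}\om_r(\De S_\tau)\Big\}=\exp\Big\{(t-s)\int(e^{3K\om_r}-1)\,d\nu\Big\}\le e^{C_1(t-s)V(r)}.
\end{equation}
Let $h_k=2^k/(4C_1(1+V(r_k)))$, so that $\sum h_k=\infty$ by \eqref{condsum}. For large $n$ and $\theta\ge0$, let $k_n(\theta)$ be the least $k\ge n$ with $h_n+\dots+h_k>\theta$, and put $\de_n(\theta)=r_{k_n(\theta)}$. For $0\le\tau\le t$ define
\begin{gather*}
\hat z(\tau)=\hat z_{n,x,t}(\tau)=[Z_x(\tau)]_{\de_n(t-\tau)},\\
M_n(\tau,t)=\exp\Big\{2K\bar\om\,k_n(t-\tau)+3K\sum_{\tau<\theta\le t}\om_{\de_n(t-\theta)}(\De S_\theta)\Big\}.
\end{gather*}
Then $\hat z$ is a step path, and $M_n(\tau,t)\le M_n(0,t)$ does not depend on $x$. The interval $(\tau,t]$ consists of at most $k=k_n(t-\tau)$ pieces with constant mesh. Apply Proposition \ref{propround} to each piece and add $\bar\om$ for each junction. By \eqref{Dbound},
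\begin{equation}\label{hatD}
\|U^{\tau,t}[\hat z]\|_{D\to D}\le C_TM_n(\tau,t),\qquad t\le T.
\end{equation}
The pieces are independent, so by \eqref{expmoment} we have $\E M_n(\tau,t)\le\exp\{2K\bar\om k+\sum_{j=n}^k2^j/4\}$. Since $\rho(r_k)=e^{-2^k}$, it follows that
\begin{equation}\label{key}
\rho(\de_n(t-\tau))\,\E M_n(\tau,t)\le\ep_n:=\sup_{k\ge n}\exp\{2K\bar\om k-2^{k-1}\},\qquad\sum_n\ep_n<\infty.
\end{equation}

(i) Put $\EC_n(t)=\int_0^t\rho(\de_n(t-\tau))M_n(\tau,t)\,d\tau$. By \eqref{key}, almost surely $\EC_n(t)\to0$ for all rational $t$. Fix such an outcome. By \eqref{duhamel}, \eqref{hatD} and the subadditivity of $\rho$, for $v\in D$ and any step path $z$,
\begin{equation}\label{compare}
\|U^{s,t}[z]v-U^{s,t}[\hat z_{n,x,t}]v\|\le C_T\Big(\EC_n(t)+M_n(0,t)\int_s^t\rho(|z-Z_x|)\,d\tau\Big)\|v\|_D.
\end{equation}
Let $t$ be rational. Choosing first $n$ large and then $z$ close to $Z_x$ in measure, we see that $U^{s,t}[z]v$ satisfies the Cauchy criterion. By \eqref{inteq}, $U^{s,t}[z]v$ is locally Lipschitz in $t$, uniformly in $s$ and $z$. So the convergence extends to all $t$, and by density to all $v\in B$. The chain rule, the norm bound and the first identity in \eqref{inteq} pass to the limit.

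Letting $z\to Z_{x'}$ in \eqref{compare} gives
\[
\|U_{x'}^{s,t}v-U^{s,t}[\hat z_{n,x,t}]v\|\le C_T\big(\EC_n(t)+tM_n(0,t)\rho(|x-x'|)\big)\|v\|_D.
\]
As $U^{s,t}[\hat z_{n,x,t}]v$ is continuous in $s$, this proves continuity in $(x,s)$ for rational $t$. The Lipschitz bound in $t$ then gives joint continuity. Being a limit of Riemann products, $U_x^{s,t}v$ is a strongly measurable function of the path.

(ii) By (i) and \eqref{decay}, $\Phi_t$ maps $X$ to itself with norm at most $Ce^{-\ga t}$. The operator $U_x^{t,t+s}$ is $U^{0,s}_{Z_x(t)}$ computed for the shifted subordinator, so the Markov property gives the semigroup law. For $u\in\CC$, the first identity in \eqref{inteq} yields
\[
\Phi_tu(x)=P_tu(x)+\int_0^t(\Phi_\tau AP_{t-\tau}u)(x)\,d\tau.
\]
Hence $\Phi_tu\to u$ as $t\to0$, so the semigroup is strongly continuous. The same identity now shows that $(\Phi_tu-u)/t\to(L+A)u$ in $X$. The generator has the bounded inverse $-R$, where $R=\int_0^\infty\Phi_t\,dt$. Therefore $\CC$ is a core as soon as $(L+A)\CC$ is dense in $X$.

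To prove this density, take $h\in\CC$ and set
\[
v(t,x)=\E\big[U^{0,t}[\hat z_{n,x,t}]\,h(Z_x(t))\big],\qquad q(t,x)=A([x]_{\de_n(t)})v(t,x),\qquad 0\le t\le T.
\]
Only countably many semigroups occur here, each strongly continuous in $D$. Thus the integrand is jointly strongly measurable in $D$. By \eqref{hatD} and \eqref{key}, $v$ is a bounded measurable $D$-valued function, vanishing for $x\le a$. Moreover
\[
\|q(t,x)-A(x)v(t,x)\|\le C_T\ep_n,\qquad\|v(T,x)\|\le Ce^{-\ga T},
\]
where the constants depend on $h$ but not on $n$, and $C$ does not depend on $T$. The mesh of $\hat z$ depends only on the remaining time. Hence the conditional expectation of $U^{\tau,t}[\hat z_{n,x,t}]h(Z_x(t))$, given the path up to time $\tau$, is $v(t-\tau,Z_x(\tau))$. The second identity in \eqref{inteq} therefore gives
\[
v(t)=P_th+\int_0^tP_{t-\theta}q(\theta)\,d\theta.
\]
Convolve this identity in $x$ with a smooth probability density $\eta$ supported in $[0,r]$. The functions $\eta*h$ and $\eta*q(\theta)$ have uniformly bounded first and second derivatives, and convolution commutes with $P_t$. Consequently
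\[
\eta*v(T)-\eta*h=\int_0^T\big(L(\eta*v(t))+\eta*q(t)\big)\,dt.
\]
The function $u=\int_0^T\eta*v(t)\,dt$ belongs to $\CC$. Since $\|A(\eta*v)-\eta*(Av)\|\le K\rho(r)\sup\|v\|_D$, we obtain
\[
\|(L+A)u+\eta*h\|_X\le Ce^{-\ga T}+C_T\ep_n+C_{T,n}\,\rho(r).
\]
Choose $T$ large, then $n$ large, then $r$ small. This shows that $h$ lies in the closure of $(L+A)\CC$.

(iii) We have $Rh(x)=\E\int_0^{\si_a}U_x^{0,t}h(Z_x(t))\,dt$, and by \eqref{decay} this formula defines a bounded operator in $L^1$. The first two assertions follow from (ii) and Proposition \ref{propgen}. If $\nu$ is infinite, $S$ is strictly increasing, so $\si_a$ is continuous in $x$ and vanishes at $x=a$. The last assertion follows by dominated convergence.
\end{proof}

\section{Pathwise formula: necessity of the integral condition}\label{secnec}

\begin{theorem}\label{thnec}
Let $\nu$ be arbitrary, let $\rho\le\om$, and suppose that \eqref{cond} fails. Then there exist separable Hilbert spaces $D\subset B$, self-adjoint operators $H(x)$ in $B$ and a vector $v_*\in D$ with the following properties.

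(i) The family $A=-iH$ satisfies (A) with $m=0$, and (N). If $\rho=\om$, it also satisfies (D).

(ii) Almost surely, for all $x$, all $0\le s<t$ and every sequence of nonincreasing step paths $z_l$ tending to $Z_x$ in measure on $[s,t]$, the sequence $U^{s,t}[z_l]v_*$ does not converge in $B$.
\end{theorem}

Thus, for $Y=0$ and $g\equiv v_*$, the integrand in \eqref{FK} is undefined as a strong limit. Since (ii) applies to all subsequences, convergence in probability is excluded too.

The idea is to build a quantum system that keeps a record of the places visited by the path. Each new entry raises the logarithm of its energy by $\om$ of the distance travelled. A higher energy in turn allows a finer record without violating (A). The failure of \eqref{cond} lets the energy become infinite in finite time.

\begin{proof}
{\it Step 1: the scales.} Multiplying $\rho$ and $\om$ by the same constant affects neither the assumptions nor \eqref{cond}, so let $\bar\om\le1$. For $k\ge k_0$, with $k_0\ge2$ large, put $d_k=r_k$ if $\La(r_k)\le e^{2^{k+1}}$. Otherwise choose $d_k>r_k$ with $\La(d_k)=e^{2^{k+1}}$. In the second case \eqref{VLa} gives $V(d_k)\ge\rho(r_k)\La(d_k)=e^{2^k}$. As \eqref{condsum} fails, the numbers $\La_k=\La(d_k)$ and $V_k=V(d_k)$ satisfy
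\begin{equation}\label{scales}
\La_k\le e^{2\cdot2^k},\qquad\La_k/\rho(d_k)\le e^{3\cdot2^k},\qquad\sum_k2^k/V_k<\infty.
\end{equation}

A {\it cell of order} $k$ is an interval $I=[(j-2)d_k,(j+2)d_k]$, $j\in\Z$, labelled by $(k,j)$. Its {\it middle} is $((j-1)d_k,(j+1)d_k)$. The function
\[
\chi_I(x)=\min\big(1,\operatorname{dist}(x,\R\setminus I)/d_k\big)
\]
equals $1$ on the middle and vanishes outside the interior of $I$. By the concavity of $\rho$,
\begin{equation}\label{chi}
|\chi_I(x)-\chi_I(x')|\le\min(1,|x-x'|/d_k)\le\rho(|x-x'|)/\rho(d_k).
\end{equation}

Let $\Xi$ be the product probability space of independent variables $\xi_{k,j}$, uniform on $[-1,1]$. It is unrelated to $\Omega$ and will be a part of the Hilbert space. For the cell $I$ labelled $(k,j)$ put $\la_I=\xi_{k,j}$ if $\xi_{k,j}>0$ and $\xi_{k,j+1},\xi_{k,j+2},\xi_{k,j+3}<0$. Otherwise put $\la_I=0$. Distinct cells of the same order with $\la_I>0$ have disjoint interiors.

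{\it Step 2: the operators.} We define a countable set $\WC$ of {\it words} $w=(n;I_1,\dots,I_p)$, where $n\ge k_0$, $p\ge0$ and the $I_i$ are cells. The {\it level} of a word is
\[
\ell(w)=2^n+\sum_{i=2}^p\om(\max I_i-\max I_{i-1}).
\]
The set $\WC$ consists of the roots $(n;\,)$ and all words obtained from them by successively appending cells. A cell $I$ may be appended to $w$, giving the word $wI$, if its order $k$ satisfies $2^k\le\ell(w)<2^{k+1}$ and, when $p\ge1$, $\min I\ge\max I_p$.

To each word we attach a function $N_w$ on $\R$. For a root, $N_w\equiv2^n$. For $I=[c',c]$,
\[
N_{wI}(x)=\begin{cases}N_w(c'),&x\le c',\\ N_w(x),&c'\le x\le c,\\ N_w(c)+\om(x-c),&x\ge c.\end{cases}
\]
By induction, $N_w(x)=\ell(w)+\om(x-\max I_p)$ for $p\ge1$ and $x\ge\max I_p$. It follows that
\begin{equation}\label{N}
|N_w(x)-\ell(w)|\le1,\qquad|N_w(x)-N_w(x')|\le2\om(|x-x'|).
\end{equation}

Let $B=L^2(\Xi,l^2(\WC))$. We regard $\ell$ and $N(x)$ as diagonal operators in $B$. Let $D$ be the domain of $e^{3\ell}$, and put
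\[
\|v\|_D=\|e^{3\ell}v\|,\qquad\|v\|_x=\|e^{3N(x)}v\|.
\]
For fixed $\xi\in\Xi$ let $J(x)$ be the symmetric matrix whose only possibly nonzero entries are
\[
J_{w,wI}(x)=J_{wI,w}(x)=4\La_k\la_I\chi_I(x),\qquad k\text{ being the order of }I.
\]
Call the edge $(w,wI)$ {\it active} at $x$ if this entry is nonzero. The cells that can be appended to $w$ all have the same order and lie to the right of the last cell of $w$. Hence each word belongs to at most one active edge. So $J(x)$ is an orthogonal sum of $2\times2$ blocks and zeros. On each $2\times2$ block $N(x)$ is scalar, because $N_{wI}=N_w$ on $I$. Define
\[
H(x)=e^{3N(x)}+J(x)\quad\text{if }\rho=\om,\qquad H(x)=J(x)\quad\text{otherwise},
\]
as the self-adjoint operator in $B$ given by these blocks.

The group $e^{-itH(x)}$ commutes with $N(x)$. It is therefore strongly continuous in $D$ and preserves $\|\cdot\|_x$. Together with \eqref{N} this gives (N). On an edge of order $k$ both levels are at least $2^k$. The matrix $J(x)-J(x')$ has at most two nonzero entries in each row and column. So \eqref{scales} and \eqref{chi} give
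\[
\|J(x)e^{-2\ell}\|\le4,\qquad\|(J(x)-J(x'))e^{-3\ell}\|\le8\rho(|x-x'|).
\]
By \eqref{N}, also $\|(e^{3N(x)}-e^{3N(x')})e^{-3\ell}\|\le C\om(|x-x'|)$. This proves (A). The first estimate shows that $J(x)$ has relative bound zero with respect to $e^{3N(x)}$, uniformly in $x$. Hence (D) holds if $\rho=\om$, and (i) is proved.

{\it Step 3: the dynamics along a monotone step path.} Let $z$ be a nonincreasing step path on $[s,t]$. For a cell $I$ of order $k$ put
\[
\theta_I=4\La_k\la_I\int_s^t\chi_I(z(\tau))\,d\tau.
\]
Given $\xi$, declare the cells {\it open} independently, with probabilities $\sin^2\theta_I$. Start from the root $(n;\,)$ and repeatedly append the leftmost open cell that may be appended. The procedure stops, since the appended cells have disjoint interiors and each interior contains one of the finitely many values of $z$. Let $\mathbf w$ be the final word and $\Qb$ the joint law of $\xi$ and the open cells. Let $e_n\in B$ be the constant function equal to the basis vector of the root $(n;\,)$. We claim that
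\begin{equation}\label{born}
\|\1_{\{\ell<c\}}U^{s,t}[z]e_n\|^2=\Qb(\ell(\mathbf w)<c)\quad\text{for all }c.
\end{equation}

Fix $\xi$. The factors of $U^{s,t}[z]$ act in the order of increasing values of $z$, so each edge is active during a single run of consecutive factors. At a given word, the edge to its parent is active first, and then the edges to its children, one after another from left to right. When $(w,wI)$ becomes active, the amplitude at $wI$ is therefore still zero. During the run, the two amplitudes are transformed by a scalar phase times
\[
\begin{pmatrix}\cos\theta_I&-i\sin\theta_I\\-i\sin\theta_I&\cos\theta_I\end{pmatrix}.
\]
Thus the fraction $\sin^2\theta_I$ of the squared amplitude at $w$ passes to $wI$, and the rest stays. Amplitudes outside the active edges only change their phases. The random procedure obeys the same rule, since it examines each cell with $\theta_I>0$ at most once. Hence the squared amplitudes give the law of $\mathbf w$ for fixed $\xi$. Integration over $\xi$ proves \eqref{born}.

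If $z$ spends time at least $1/(4\La_k)$ in the middle of a cell $I$ of order $k$, then, with some $\theta\ge1$,
\begin{equation}\label{open}
\Qb(I\text{ is open})=\frac1{16}\int_0^1\sin^2(\xi\theta)\,d\xi=\frac1{16}\Big(\frac12-\frac{\sin2\theta}{4\theta}\Big)\ge\frac1{64}.
\end{equation}
Cells of the same order with disjoint interiors involve disjoint sets of the variables $\xi_{k,j}$, so they are open independently under $\Qb$.

{\it Step 4: escape to infinite level.} Put $M_k=2^{k+10}$. For rational $t_*>0$ let
\[
t_k=t_*+\sum_{j\ge k}2^{11}M_j/V_j,\qquad\De_k=[t_{k+1},t_k].
\]
The series converges by \eqref{scales}. By the Borel-Cantelli lemma, almost surely, for every rational $t_*$ and all large $k$, the conclusion of Proposition \ref{proplower} holds in $\De_k$ with $r=d_k$ and $M=M_k$. Fix such an outcome, and fix $x,s,t$ and $(z_l)$ as in (ii). Choose a rational $t_*\in(s,t)$, and then $n$ so large that $t_n<t$ and the conclusion holds for all $k\ge n$. Put $x_k=Z_x(t_k)$, so that $Z_x(\De_k)\subset[x_k,x_{k+1}]$.

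Let $k\ge n$. For each time $\tau_i$ supplied by Proposition \ref{proplower}, choose a cell of order $k$ whose middle contains the closed range of $Z_x$ on $[\tau_i,\tau_i+1/(2\La_k)]$. Its centre is within $d_k$ of $Z_x(\tau_i)$. Consecutive centres are thus at distance at least $y_i-2d_k\ge\max(4d_k,y_i/2)$. Discard the first and the last cell, and call the others {\it marked}. The marked cells lie in $[x_k,x_{k+1}]$ and have disjoint interiors. List them from left to right as $I_1,\dots,I_q$, and put $g_i=\max I_{i+1}-\max I_i$. Then
\[
\sum_{i<q}\om(g_i)\ge(M_k-2)/2\ge2^{k+8}.
\]

Fix $k'>n$. For all large $l$, the path $z=z_l$ spends time at least $1/(4\La_k)$ in the middle of every marked cell of order $k$, for $n\le k<k'$. By \eqref{open}, the sum
\[
\Sigma_k=\sum_{i<q}\om(g_i)\1\{I_i\text{ is open}\}
\]
has $\Qb$-mean at least $2^{k+2}$, and its variance does not exceed its mean. So $\Qb(\Sigma_k<2^{k+1})\le2^{-k}$. With $\Qb$-probability at least $1/2$ we therefore have $\Sigma_k\ge2^{k+1}$ for all $n\le k<k'$.

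On this event let $\ell_k$ be the level of the longest initial part of $\mathbf w$ whose cells lie in $(-\infty,x_k]$. We show by induction that $\ell_k\ge2^k$ for $n\le k\le k'$. This is clear for $k=n$. Suppose that $\ell_k\ge2^k$ but $\ell_{k+1}<2^{k+1}$. Then the procedure uses the order $k$ throughout its passage from $x_k$ to $x_{k+1}$. It therefore appends every open cell of this order contained in $[x_k,x_{k+1}]$. By subadditivity, the level rises by at least $\om(g_i)$ between an open marked cell $I_i$ and the next open marked cell. Hence $\ell_{k+1}-\ell_k\ge\Sigma_k-1\ge2^k$, a contradiction.

By \eqref{born} we have proved that
\[
\limsup_{l\to\infty}\|\1_{\{\ell<2^{k'}\}}U^{s,t}[z_l]e_n\|^2\le1/2\qquad\text{for every }k'>n.
\]
A norm limit of the unit vectors $U^{s,t}[z_l]e_n$ would thus have squared norm at most $1/2$, which is impossible. Finally, put $v_*=\sum_{n\ge k_0}e^{-4\cdot2^n}e_n\in D$. The words with a given root span a subspace reducing all $H(x)$. Convergence of $U^{s,t}[z_l]v_*$ would therefore imply that of $U^{s,t}[z_l]e_n$ for every $n$. This proves (ii).
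\end{proof}

Taking $\om=\rho$ in Theorems \ref{thsuff} and \ref{thnec}, we obtain the following criterion.

\begin{corollary}\label{coriff}
For any $\nu$ and $\rho$, the chronological exponential along $Z_x$ exists almost surely as a strong limit for every family satisfying (A) and (D) if and only if \eqref{introcond} holds. In that case \eqref{FK} solves \eqref{problem}. The criterion is the same whether one considers all Banach spaces or only skew-adjoint families in Hilbert spaces.
\end{corollary}

\begin{remark}
Theorem \ref{thnec} assumes $\rho\le\om$, which includes the case of a common domain. We do not know whether \eqref{cond} is necessary when $\om$ is much smaller than $\rho$ and $\int\om\,d\nu=\infty$.
\end{remark}

\section{Weak formula: continuous families of generators}\label{secweak}

The escape of mass in Theorem \ref{thnec} does not rule out weak convergence. For small $\ep>0$ put
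\[
R^\ep h(x)=\E\int_0^\infty U^{0,t}[Z_x^\ep]\,h(Z^\ep_x(t))\,dt,\qquad h\in L^1.
\]
Only finite products occur here. Estimate \eqref{decay} holds for $Z^\ep_x$ uniformly in small $\ep$, with $\ga/2$ in place of $\ga$.

\begin{theorem}\label{thweak}
Assume (A) and (D), together with one of the following conditions:

(a) $B$ is a Hilbert space, $\nu$ satisfies \eqref{sector}, and $\rho$ is arbitrary;

(b) $B$ is arbitrary, $D^{(\nu)}_{a+*}$ is a Caputo derivative of order $\be\in(0,1)$, and $\int_0^1\rho(y)\,dy/y<\infty$.

\noindent Then the following statements hold.

(i) For all $Y\in D$ and $g\in L^1$, problem \eqref{problem} has a unique generalized solution, and it equals $Y+\lim_{\ep\to0}R^\ep(AY+g)$ in $L^1$.

(ii) If $B$ is separable and reflexive, there are random operators $U_x^{0,t}$ of norm at most $e^{mt}$ such that $U^{0,t}[Z_x^\ep]v\to U_x^{0,t}v$ weakly in $L^2((a,b)\times(0,T)\times\Omega,B)$, for all $v\in B$ and $T>0$. With these operators as the chronological exponentials, \eqref{FK} holds for almost all $x$.
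\end{theorem}

\begin{proof}
(i) We work first in $L^2(\R,B)$. There $A$ generates the multiplication semigroup $e^{tA}$ and has the domain $L^2(\R,D)$. Let $\DC$ be the intersection of the domains of $L$ and $A$. A bounded smooth scalar function $\zeta$ with bounded derivative preserves $\DC$, and
\begin{equation}\label{comm}
[L,\zeta]u(x)=\int(\zeta(x-y)-\zeta(x))u(x-y)\,\nu(dy)
\end{equation}
is a bounded operator. Cutting off and mollifying, we see that $\DC_0=C_c^1(\R,D)$ is dense in $\DC$ for the sum of the two graph norms.

We claim that $(\la-L-A)\DC$ is dense for large $\la$. By the Hahn-Banach theorem, it suffices to find, for each $h$ in a dense set, some $u\in\DC$ with
\begin{equation}\label{half}
\|(\la-L-A)u-h\|\le\|h\|/2.
\end{equation}

In case (a), let $\la\ge2m+1$ and $z=\la+\phi(ip)$. By \eqref{sector}, $|z|\le C(\re z-m)$. Hence $(z-A(x_0))^{-1}$ has norm at most $C/|z|$ in $B$, and at most $C$ from $B$ to $D$, uniformly in $\la,p,x_0$. The space $D$ is isomorphic to $B$. By Plancherel's theorem, $(\la-L-A(x_0))^{-1}$ maps $L^2(\R,B)$ into $\DC$, with norm at most $C/\la$ into $L^2(\R,B)$ and at most $C$ into $L^2(\R,D)$.

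Take $\zeta_j(x)=\zeta(x/r-j)$ with a real $\zeta\in C_c^\infty(-1,1)$ such that $\sum\zeta_j^2=1$. For compactly supported $h$ put $u_j=(\la-L-A(jr))^{-1}\zeta_jh$ and $u=\sum\zeta_ju_j$. Then
\[
(\la-L-A)u-h=\sum_j\zeta_j(A(jr)-A)u_j-\sum_j[L,\zeta_j]u_j.
\]
By \eqref{comm} and the Cauchy-Schwarz inequality in $j$, the norm of this expression is at most $C(\rho(r)+\La(r)/\la)\|h\|$. Taking $r$ small and then $\la$ large gives \eqref{half}.

In case (b), let $G(t,y)=t^{-1/\be}G(1,yt^{-1/\be})$ be the density of $S_t$. The function $G(1,\cdot)$ is smooth on $\R$, and its series expansion \cite[Section 14]{Sato} gives $G(1,y)+y|\pa_yG(1,y)|\le C(1+y)^{-1-\be}$ for $y>0$. Therefore $G(0+,y)=0$ and
\[
|\pa_tG(t,y)|\le C(t^{1/\be}+y)^{-1-\be},\qquad\int_0^\infty e^{-t}|\pa_tG(t,y)|\,dt\le C\min(y^{-1},y^{-1-\be}).
\]
For $h\in L^2(\R,D)$ put $u=\int_0^\infty e^{-\la t}P_te^{tA}h\,dt$. Integration by parts shows that $u\in\DC$ and $(\la-L)u=h+\int_0^\infty e^{-\la t}P_tAe^{tA}h\,dt$. Thus
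\[
((\la-L-A)u-h)(x)=\int_0^\infty(A(x-y)-A(x))\,Q(x-y,y)\,h(x-y)\,dy,
\]
where $Q(x,y)=\int_0^\infty e^{-\la t}G(t,y)e^{tA(x)}\,dt$. Another integration by parts gives
\[
A(x)Q(x,y)=-\int_0^\infty\pa_t(e^{-\la t}G(t,y))\,e^{tA(x)}\,dt.
\]
By (D) and Young's inequality, the left side of \eqref{half} is at most
\[
C\|h\|\int_0^\infty e^{-(\la-m)t}\Big(\la\,\E\rho(S_t)+\int_0^\infty\rho(y)|\pa_tG(t,y)|\,dy\Big)dt.
\]
As $\la\to\infty$, the first term vanishes because $\E\rho(S_t)\to0$ as $t\to0$. The second vanishes by the Dini condition and dominated convergence. The claim is proved.

By the bounded perturbation series, as in \cite[Section 7]{Ko17}, $L_\ep+A$ generates the semigroup
\[
\Phi^\ep_tu(x)=\E\big[U^{0,t}[Z_x^\ep]u(Z_x^\ep(t))\big],
\]
of norm at most $e^{mt}$. These generators converge to $L+A$ on the dense subspace $\DC_0$, and $(\la-L-A)\DC_0$ is dense. By the Trotter-Kato theorem \cite[Theorem III.4.9]{EN}, the closure of $L+A$ on $\DC_0$ generates a semigroup $\Phi_t$, and $\Phi_t^\ep\to\Phi_t$ strongly, locally uniformly in $t$. In the limit we get
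\[
\|\Phi_tu(x)\|\le e^{mt}\,\E\|u(x-S_t)\|\quad\text{for almost all }x.
\]
So $\Phi_t$ induces a semigroup in $L^2((a,b),B)$. By \eqref{decay}, $R=\int_0^\infty\Phi_t\,dt$ is bounded in $L^2$ and in $L^1$, and $R^\ep\to R$ strongly in both spaces. Each $u\in\CC$ extends to an element of $\DC_0$, whence $R(L+A)u=-u$.

It remains to check the density required in Proposition \ref{propgen}. Let $h\in L^2$ be supported in $[a',b]$, $a'>a$, and put $u=\int_0^T\Phi_th\,dt$. There are $u_n\in\DC_0$ with $u_n\to u$ and $(L+A)u_n\to\Phi_Th-h$. Take a smooth $\zeta$ equal to $0$ on $(-\infty,a]$ and to $1$ on $[a',\infty)$. The functions $u$ and $\Phi_Th$ vanish to the left of $a'$, and $[L,\zeta]u=0$ by \eqref{comm}. Hence $(L+A)\zeta u_n\to\Phi_Th-h$. The restrictions of $\zeta u_n$ belong to $\CC$, and $\Phi_Th\to0$ on $(a,b)$ as $T\to\infty$. This proves (i).

(ii) Fix $t$ and $v$. The functions $U^{0,t}[Z_x^\ep]v$ are bounded by $e^{mt}\|v\|$ and depend only on $x$ and the path up to time $t$. To prove that they converge weakly in the reflexive space $L^2((a,b)\times\Omega,B)$, it suffices to test them against the functions $v^*\prod_{j=0}^p\varphi_j(Z_x(t_j))$. Here $v^*\in B^*$, $0=t_0<\dots<t_p=t$, $\varphi_j\in C_c(\R)$, and $\varphi_0$ is supported in $(a,b)$. Replacing $Z_x$ by $Z_x^\ep$ in the test function causes an error tending to zero. After this replacement the Markov property turns the pairing into
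\[
\int\big\langle v^*,\big(\varphi_0\Phi^\ep_{t_1}\varphi_1\Phi^\ep_{t_2-t_1}\cdots\Phi^\ep_{t_p-t_{p-1}}(\varphi_pv)\big)(x)\big\rangle\,dx,
\]
which converges. Dominated convergence in $t$ gives weak convergence on $(a,b)\times(0,T)\times\Omega$.

The limit is linear in $v$ and bounded almost everywhere by $e^{mt}\|v\|$. Using a countable dense set of vectors, closed under rational linear combinations, we can write it as $U_x^{0,t}v$. If $h\in C_c((a,b),B)$, approximation of $h(Z_x(t))$ by simple functions shows that $U^{0,t}[Z_x^\ep]h(Z_x^\ep(t))\to U_x^{0,t}h(Z_x(t))$ weakly. Hence $\Phi_th(x)=\E[U_x^{0,t}h(Z_x(t))]$ for almost all $(x,t)$. Integrating in $t$ and extending to $h\in L^1$ by \eqref{decay}, we obtain \eqref{FK}.
\end{proof}

We do not claim that the Dini condition in (b) is optimal. The sector condition in (a), however, cannot be weakened.

\begin{theorem}\label{thsector}
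Suppose that $\nu$ violates \eqref{sector}. Then there are self-adjoint operators $H(x)$ in $B=l^2$ such that $A=-iH$ satisfies (A), for some $\rho$, and (D), while \eqref{problem} has no generalized solution for $Y=0$ and some $g\in C_c^\infty((a,b),D)$.
\end{theorem}

\begin{proof}
Put $c_{-1}=0$. Choose real $p_k$, $k\ge0$, inductively so that, writing $\phi(ip_k)=\mu_k+iq_k$, we have
\[
c_k:=8(1+\mu_k+c_{k-1})\le2^{-k-2}|q_k|.
\]
This is possible because \eqref{sector} fails. Note that $c_k\ge8^{k+1}$. Let $H(x)$ be the Hermitian tridiagonal matrix with
\[
H_{k,k}(x)=q_k,\qquad H_{k,k+1}(x)=c_ke^{i(p_k-p_{k+1})(b-x)},
\]
and let $D$ be given by the norm $\|v\|_D^2=\sum q_k^2|v_k|^2$. The $k$th pair of off-diagonal entries has norm at most $2^{-k-2}$ from $D$ to $B$. By the Kato-Rellich theorem, $H(x)$ is self-adjoint on $D$, and (D) holds. As a uniformly convergent sum of continuous periodic functions, $H$ is bounded and uniformly continuous in $\mathcal L(D,B)$. This gives (A).

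We construct a nonzero solution of the adjoint homogeneous problem. For $\re z\ge0$ define $\pi_{-1}=0$, $\pi_0=1$ and
\[
\phi(z+ip_k)\pi_k(z)=i\big(c_k\pi_{k+1}(z)+q_k\pi_k(z)+c_{k-1}\pi_{k-1}(z)\big).
\]
These functions are continuous, and analytic for $\re z>0$. We have
\[
|\phi(z+ip_k)-iq_k|\le\mu_k+\int|1-e^{-zy}|\,\nu(dy)\le\mu_k+C(1+|z|).
\]
Therefore $|\pi_{k+1}|\le\frac18(1+C8^{-k}(1+|z|))\max(|\pi_k|,|\pi_{k-1}|)$, and by induction
\[
|\pi_k(z)|\le2^{-k}\prod_{j<k}\big(1+C8^{-j}(1+|z|)\big)\le C'2^{-k}e^{|z|^{1/3}}.
\]
Since $|e^{-\sqrt z}|\le e^{-\sqrt{|z|/2}}$ in the right half-plane, the integrals
\[
w_k(y)=\frac1{2\pi i}\int_{\re z=0}e^{(z+ip_k)y-\sqrt z}\,\pi_k(z)\,dz
\]
define a bounded continuous function $w:\R\to l^2$. Its components are smooth, with bounded derivatives. Closing the contour to the right shows that $w(y)=0$ for $y\le0$. For $y>0$,
\[
w_0(y)=e^{ip_0y}(4\pi y^3)^{-1/2}e^{-1/(4y)}\ne0.
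\]
As $Le^{zy}=-\phi(z)e^{zy}$, the recurrence gives $Lw(y)=-iH(b-y)w(y)$ componentwise.

Put $W(x)=w(b-x)$. It vanishes for $x\ge b$ and satisfies, componentwise,
\[
\int(W(x+y)-W(x))\,\nu(dy)+iH(x)W(x)=0.
\]
By Fubini's theorem, $\int_a^b\langle(L-iH)u,W\rangle\,dx=0$ for all $u\in\CC$ with finitely many nonzero components. Truncations converge in $C^1([a,b],D)$, so this holds for all $u\in\CC$. A generalized solution with $Y=0$ can therefore exist only if $\int_a^b\langle g,W\rangle\,dx=0$. This fails for $g=(\varphi W_0,0,0,\dots)$ with a nonzero nonnegative $\varphi\in C_c^\infty(a,b)$.
\end{proof}

\section{Basic examples}\label{secex}

Moduli are specified below by their behaviour near zero.

(i) {\it The Caputo derivative} of order $\be$, under (A) and (D). For $\rho(y)=y^\al$ we have $\rho^{-1}(e^{-s})=e^{-s/\al}$. The function $V(r)$ is of order $1$, $\log(1/r)$ or $r^{\al-\be}$ according as $\al>\be$, $\al=\be$ or $\al<\be$. By Corollary \ref{coriff}, the pathwise formula holds for all $\al$-H\"older families if and only if $\al\ge\be$. For $\rho(y)=y^\be(\log\log(1/y))^p$ the denominator in \eqref{introcond} is of order $s(\log s)^p$, and the criterion is $p\le1$. For $0<\al<\be$, Theorem \ref{thweak} still gives the averaged formula in every Banach space, and the weak formula in separable reflexive spaces.

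(ii) {\it Fractional Schr\"odinger equations.} Denoting time by $t$, consider
\[
D^{(\nu)}_{a+*}\psi_t=-iH(t)\psi_t,\qquad H(t)=-\operatorname{div}(\mathbf a(t,\cdot)\nabla)+\mathbf v(t,\cdot),
\]
in $L^2(\R^d)$, with real symmetric uniformly elliptic matrices $\mathbf a$ and a real potential $\mathbf v$. If $t\mapsto(\mathbf a,\mathbf v)\in W^{1,\infty}\times L^\infty$ has the modulus $\rho$ on $[a,b]$, then (A) and (D) hold with $D=H^2(\R^d)$. For the Caputo derivative, \eqref{FK} thus holds pathwise for $\be$-H\"older dependence on time, and weakly for any continuous dependence.

(iii) {\it Semigroups that are only bounded in the core.} Assume (A) with $\rho(y)=\min(1,y)$. Suppose that the semigroups are strongly continuous in $D$ with $\|e^{tA(x)}\|_{D\to D}\le Me^{Mt}$. The norms $\|v\|_x=\sup_te^{-Mt}\|e^{tA(x)}v\|_D$ satisfy (N) with $\om=\1_{(0,\infty)}$, so that $V=\La$. By Theorems \ref{thsuff} and \ref{thnec}, the pathwise formula holds for all such families if and only if
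\[
\int^\infty\frac{dz}{z\,\phi(z)}=\infty.
\]
For Lipschitz families, this says exactly when the quasi-contractivity in $D$ assumed in \cite{Ko17} can be dropped. It can for the gamma subordinator, where $\phi(z)=\log(1+z)$, and it cannot for any Caputo derivative.

(iv) {\it Derivatives of distributed order.} Let $\phi(z)=\int z^\be\mu(d\be)$ with a finite measure $\mu\ne0$ on $(0,1)$. If $\mu$ has no mass near $1$, then \eqref{sector} holds. Otherwise $|\phi(ip)|\to\infty$ and $\arg\phi(ip)\to\pi/2$ as $p\to\infty$, so \eqref{sector} fails. By Theorems \ref{thweak} and \ref{thsector}, the Schr\"odinger problem \eqref{problem} is solvable for all data and all norm continuous Hamiltonians with a common domain if and only if the orders are bounded away from $1$.

\begin{thebibliography}{99}

\bibitem{Ach} M. Achache. On non-autonomous fractional evolution equations and applications. Semigroup Forum 108 (2024), 511--535.

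\bibitem{BBB} C. Bender, M. Bormann and Ya. A. Butko. Subordination principle and Feynman-Kac formulae for generalized time-fractional evolution equations. arXiv:2202.01655.

\bibitem{Chen} Z.-Q. Chen. Time fractional equations and probabilistic representation. arXiv:1703.01739.

\bibitem{CEMY} S. E. Chorfi, F. Et-tahri, L. Maniar and M. Yamamoto. Maximal regularity for time-fractional Schr\"odinger equations and application to nonlinear equations. arXiv:2603.16726.

\bibitem{CDS} F. Colombini, E. De Giorgi and S. Spagnolo. Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps. Ann. Scuola Norm. Sup. Pisa (4) 6 (1979), 511--559.

\bibitem{CL} F. Colombini and N. Lerner. Hyperbolic operators with non-Lipschitz coefficients. Duke Math. J. 77 (1995), 657--698.

\bibitem{EN} K.-J. Engel and R. Nagel. One-Parameter Semigroups for Linear Evolution Equations. Springer, 2000.

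\bibitem{GH} R. Griego and R. Hersh. Theory of random evolutions with applications to partial differential equations. Trans. Amer. Math. Soc. 156 (1971), 405--418.

\bibitem{HKT} M. E. Hern\'andez-Hern\'andez, V. N. Kolokoltsov and L. Toniazzi. Generalised fractional evolution equations of Caputo type. arXiv:1706.00319.

\bibitem{Kato53} T. Kato. Integration of the equation of evolution in a Banach space. J. Math. Soc. Japan 5 (1953), 208--234.

\bibitem{Kato70} T. Kato. Linear evolution equations of ``hyperbolic'' type. J. Fac. Sci. Univ. Tokyo Sect. I 17 (1970), 241--258.

\bibitem{Ko15} V. N. Kolokoltsov. On fully mixed and multidimensional extensions of the Caputo and Riemann-Liouville derivatives, related Markov processes and fractional differential equations. Fract. Calc. Appl. Anal. 18 (2015), 1039--1073.

\bibitem{Ko17} V. N. Kolokoltsov. Chronological operator-valued Feynman-Kac formulae for generalized fractional evolutions. arXiv:1705.08157.

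\bibitem{Ko19} V. N. Kolokoltsov. The probabilistic point of view on the generalized fractional partial differential equations. Fract. Calc. Appl. Anal. 22 (2019), 543--600.

\bibitem{LJR} Y. Le Jan and O. Raimond. Integration of Brownian vector fields. Ann. Probab. 30 (2002), 826--873.

\bibitem{PS} J. Pr\"uss and R. Schnaubelt. Solvability and maximal regularity of parabolic evolution equations with coefficients continuous in time. J. Math. Anal. Appl. 256 (2001), 405--430.

\bibitem{Sato} K. Sato. L\'evy Processes and Infinitely Divisible Distributions. Cambridge University Press, 1999.

\bibitem{SG} J. Schmid and M. Griesemer. Well-posedness of non-autonomous linear evolution equations in uniformly convex spaces. arXiv:1501.06092.

\bibitem{TaoHe} L. L. Tao and J. W. He. Stochastic maximal $L^p$-regularity for non-autonomous evolution equations with fractional derivative in UMD spaces. arXiv:2609.32417.

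\end{thebibliography}
\end{document}
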